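\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\MM{\mathcal M}
\def\HH{\mathcal H}
\def\BB{\mathcal B}
\def\NN{\mathcal N}
\def\EE{\mathcal E}
\def\DD{\mathcal D}
\def\FF{\mathcal F}
\def\R{\mathbb R}
\def\one{\mathbf 1}
\def\Ric{\mathrm{Ric}}
\def\Sym{\mathrm{Sym}}
\def\grad{\mathrm{grad}\,}
\def\dist{\mathrm{dist}}
\def\trch{\mathrm{tr}\,\chi}
\def\chib{\underline{\chi}}
\def\Lb{\underline{L}}
\def\pa{\partial}
\def\ka{\kappa}
\def\ga{\gamma}
\def\ep{\epsilon}

\begin{document}

\title{Late-Time Regularity of Event Horizons without Smallness or Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
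\maketitle

\begin{abstract}
We consider a vacuum event horizon with complete generators, near which the metric stays bounded in $C^4$. We prove that, unless the horizon approaches an extremal horizon geometry along a sequence of times, it has no creases or caustics after a finite time and is of class $C^4$ from then on. It is $C^\infty$ if the higher derivatives of the metric grow subexponentially. The metric is not assumed to be close to, or to converge to, any stationary solution. For perturbations of subextremal Kerr satisfying the null energy condition, we obtain a $C^\infty$ horizon with no decay assumption and with smallness only in $C^2$. In the class of metrics satisfying that condition, our count of derivatives is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

An event horizon is in general only a Lipschitz hypersurface. New generators enter it at creases and caustics, and it may fail to be differentiable on a dense set \cite{CG}. In a collapse or a merger one expects this to stop after a finite time. Gadioux and Reall \cite[Section 2.2]{GR} take this expectation as a hypothesis in their classification of horizon singularities.

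To our knowledge, the expectation has been confirmed only for horizons of constant area, such as stationary ones \cite{CDGH}, and near explicit stationary solutions. The asymptotically Schwarzschild case is treated in \cite{DHRT}. Chen and Klainerman \cite{CK} consider perturbations of subextremal Kerr in which $N$ derivatives of the linearized Ricci and curvature coefficients are uniformly small. They show that the sections of the horizon are $C^{N-1}$. Hintz \cite{H1} obtains a $C^\infty$ horizon, together with its rate of convergence, when the metric converges with all its derivatives to a subextremal member of the Kerr--Newman(--de Sitter) family. Information of this kind comes from the stability theorems \cite{KS,H2,Sz}. For large data it is part of the final state conjecture.

We show here that boundedness can replace both smallness and convergence. Let $X$ be a smooth manifold of dimension $n\ge 3$, let $K\subset X$ be compact, and set $\MM=(0,\infty)\times X$. We write $\tau$ for the first coordinate and $\Sigma_t=\{\tau=t\}$. Norms and derivatives $\pa$ of tensors refer to a fixed product Riemannian metric. Let $g$ be a smooth Lorentzian metric on $\MM$, with $\tau$ increasing to the future.

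\begin{definition}\label{def:bg}
A non-empty set $\HH\subset(0,\infty)\times K$ is a \emph{horizon of bounded geometry} if the following hold.
\begin{itemize}
\item[(H1)] For some $C_0$ we have $|g^{-1}|+\sum_{i\le4}|\pa^ig|\le C_0$ and $g^{-1}(d\tau,d\tau)\le -1/C_0$ on $\MM$.
\item[(H2)] $\HH$ is the boundary of a closed set $\BB\subset\MM$ with $I^+(\BB)\subset\BB$. From each point of $\HH$ there issues a future inextendible null geodesic contained in $\HH$, called a generator.
\end{itemize}
We say that $g$ is \emph{tempered to order} $k\le\infty$ if $\sup_{\{t\}\times K}|\pa^ig|=O(e^{\ep t})$ as $t\to\infty$, for every integer $i\le k$ and every $\ep>0$.
\end{definition}

One should think of $\MM$ as a neighborhood of the late part of an event horizon and of $\BB$ as the black hole region, for which (H2) is standard. The constant $C_0$ may be arbitrarily large. Nothing is assumed about the regularity or topology of the sections $S_t=\HH\cap\Sigma_t$.

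We parametrize generators by $\tau$. The tangent $L$ then satisfies $D_LL=\ka L$ for a function $\ka$. We say that $\HH$ has the \emph{redshift property} if there are $\ka_0>0$ and $C_1\ge0$ such that, along every generator,
\begin{equation}\label{eq:red}
\int_s^t\ka\ \ge\ \ka_0(t-s)-C_1\qquad\text{for all } s\le t .
\end{equation}

A \emph{limit horizon} is a limit of translates of $(g,\HH)$ by times $t_j\to\infty$; see Section \ref{sec:limdef}. Under the hypotheses of the next two theorems, limit horizons turn out to be totally geodesic. On a section $(S,\sigma)$ of one of their components we then have $D_YL=\varpi(Y)L$ for a $1$-form $\varpi$. When $\Ric(g)=\lambda g$, we call the component \emph{extremal} if, for some positive $\phi\in C^2(S)$, the form $Z=-2(\varpi+d\log\phi)$ solves the extremal horizon equation
\begin{equation}\label{eq:nhg}
\Ric(\sigma)=\tfrac12 Z\otimes Z-\Sym\nabla Z+\lambda\sigma .
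\end{equation}

\begin{theorem}[Regularity in vacuum]\label{thm:vac}
Let $\HH$ be a horizon of bounded geometry with future complete generators, and let $\Ric(g)=\lambda g$ with $\lambda\in\R$. Then at least one of the following holds.
\begin{enumerate}
\item $\HH$ has the redshift property, and there is $\tau_0$ such that $\HH\cap\{\tau>\tau_0\}$ is an embedded $C^4$ null hypersurface containing no endpoint of a generator. If $g$ is tempered to order $k$, $4\le k\le\infty$, this hypersurface is $C^k$.
\item Some limit horizon has an extremal component.
\end{enumerate}
If $n=3$, $\lambda=0$ and $X$ is orientable, a section of an extremal component is isometric to a section of an extremal Kerr horizon or to a flat torus. The torus does not occur if the components of $S_t$ are topological spheres for large $t$.
\end{theorem}

Thus, in $3+1$ dimensions, a vacuum black hole of spherical topology which satisfies these hypotheses can have creases at arbitrarily late times only if its horizon accumulates at extremal Kerr. Once the redshift is known, the field equations enter only through the null energy condition, that is, $\Ric(Y,Y)\ge0$ for all null $Y$.

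\begin{theorem}[Regularity with matter]\label{thm:matter}
Let $\HH$ be a horizon of bounded geometry with the redshift property, and let $g$ satisfy the null energy condition. Then alternative 1 of Theorem \ref{thm:vac} holds.
\end{theorem}

Near Kerr there is no waiting time. Let $g_{a,m}$, $|a|<m$, be the Kerr metric in ingoing Eddington--Finkelstein coordinates $(v,r,\theta,\varphi)$. Put $r_\pm=m\pm\sqrt{m^2-a^2}$, fix $0<2\delta<r_+-r_-$, and let
\begin{equation}\label{eq:kerrset}
\tau=v-r,\qquad \MM=\{\tau>0,\ |r-r_+|<2\delta\},\qquad \BB=\MM\setminus I^-(\{r>r_++\delta\}),\qquad \HH=\pa\BB .
\end{equation}
Here $I^-$ refers to the perturbed metric $g$. This is the description of the event horizon used in \cite[Section 3.2]{CK}.

\begin{theorem}[Perturbations of Kerr]\label{thm:kerr}
There is $\ep_0=\ep_0(a,m,\delta)>0$ such that, for every smooth $g$ with $\|g-g_{a,m}\|_{C^2(\MM)}\le\ep_0$, the whole of $\HH$ is an embedded $C^2$ null hypersurface. It is $C^k$, $3\le k\le\infty$, if $g$ is tempered to order $k$ and one of the following holds:
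\begin{itemize}
\item[(a)] $g$ satisfies (H1) and the null energy condition;
\item[(b)] $\sup_{\Sigma_t}\sum_{i\le2}|\pa^i(g-g_{a,m})|\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

Case (a) reaches $C^\infty$ without the convergence assumed in \cite{H1}. In contrast with \cite{CK}, smallness is needed only at second order and no derivatives are lost. If curvature is counted as two derivatives of the metric, the loss in \cite{CK} is three. The last result shows that the energy condition cannot be dropped from (a), and that the order $k$ cannot be improved.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $a=0$ and $4\le k<\infty$. Arbitrarily close to $g_{0,m}$ in $C^k(\MM)$ there are smooth metrics of each of the following kinds.
\begin{itemize}
\item[(i)] $g$ is stationary, with all derivatives bounded, and $\HH\cap\{\tau>t\}$ is not $C^\infty$ for any $t$.
\item[(ii)] $g$ satisfies the null energy condition and converges exponentially to $g_{0,m}$ in $C^k$, and $\HH\cap\{\tau>t\}$ is not $C^{k,\beta}$ for any $t$ and any $\beta>0$.
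\end{itemize}
\end{proposition}

These examples are not vacuum. We also stress that bounded geometry is a hypothesis, which we do not derive from initial data, and that we make no regularity claim in the extremal alternative.

The paper is arranged as follows.
\begin{enumerate}
\item Section \ref{sec:prelim} collects facts on generators and defines limit horizons. Section \ref{sec:strategy} outlines the argument and gives the origin of its ingredients.
\item Section \ref{sec:limits} shows that limit horizons are totally geodesic. It uses a form of the area theorem proved in Appendix \ref{app:area}.
\item Section \ref{sec:reg} proves Theorem \ref{thm:matter}. Section \ref{sec:red} derives the redshift property from the Einstein equations, which gives Theorem \ref{thm:vac}.
\item Section \ref{sec:kerr} proves Theorem \ref{thm:kerr} and Proposition \ref{prop:sharp}.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

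We write $D$ for the connection of $g$ and $R(Y,Y')=[D_Y,D_{Y'}]-D_{[Y,Y']}$. A constant is \emph{uniform} if it is independent of the time, the generator and the limit horizon under consideration. By (H1), causal vectors satisfy $|Y|\le C|d\tau(Y)|$. Hence generators exist up to $\tau=\infty$.

\subsection{Local structure of the horizon}

The set $\HH$ is an achronal Lipschitz hypersurface \cite[Proposition 6.3.1]{HE}. More precisely, around each of its points there is a coordinate box $(x^0,x')$, with $\pa_0$ future timelike, in which
\begin{equation}\label{eq:graph}
\BB=\{x^0\ge f(x')\},\qquad f\text{ Lipschitz}.
\end{equation}
We obtain these boxes from a fixed finite atlas near $K$, by affine maps which put $g$ in Minkowski form at the center. For $\tau\ge1$, their size and the Lipschitz constant of $f$ are uniform. A causal curve in $\HH$ is an unbroken null geodesic, by achronality \cite[Proposition 4.5.10]{HE}. The next lemma is well known; see \cite{BK}.

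\begin{lemma}\label{lem:C1}
Where $f$ is differentiable, the tangent plane of $\HH$ is $L^\perp$ for every generator issuing from that point. Suppose only one generator issues from each point of an open subset of $\HH$. Then this subset is $C^1$ and contains no endpoints. If moreover it is $C^j$ and $L$ is $C^j$ on it, then it is $C^{j+1}$, provided that $g\in C^j$.
\end{lemma}

\begin{proof}
The tangent plane contains $L$ and no timelike vector, so it is $L^\perp$. Thus $df$ is almost everywhere a smooth function of $g$ and $L$. Limits of generators are generators, so uniqueness makes $L$ continuous. This gives both regularity statements. By Peano's theorem $L$ has a backward integral curve in $\HH$ from each point, and this curve extends the generator to the past.
\end{proof}

\subsection{Variations of null geodesics}\label{sec:var}

Since $L\tau=1$, we have $\ka=-D^2\tau(L,L)$, which is bounded. The function $E=\exp\int\ka$ is the derivative of an affine parameter. So a generator is complete exactly when $\int^\infty E=\infty$, and \eqref{eq:red} implies completeness.

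Along a null geodesic we use orthonormal frames $e_1,\dots,e_{n-1}$ of $T\Sigma_t\cap L^\perp$, transported by
\[
D_Le_a=c_aL,\qquad c_a=-D^2\tau(L,e_a).
\]
Let $\alpha_{ab}=g(R(e_a,L)L,e_b)$, so that $\mathrm{tr}\,\alpha=\Ric(L,L)$. On a regular null hypersurface, $\chi_{ab}=g(D_{e_a}L,e_b)$ is symmetric and satisfies
\begin{equation}\label{eq:ric}
\dot\chi=\ka\chi-\chi^2-\alpha .
\end{equation}

We identify the vectors with $L\tau=1$ over $\Sigma_t$ with $TX$, which we embed in a Euclidean space. The null ones form a hypersurface $\NN_t\subset TX$. For two generators we denote by $d(t)$ the Euclidean distance between their tangents in $\NN_t$. It is uniformly bounded.

A variation through null geodesics parametrized by $\tau$ gives a solution $V(t)\in T\NN_t$ of the linearized flow. Its projection $J$ to the base is tangent to $\Sigma_t$, and $g(D_LJ,L)=0$, $d\tau(D_LJ)=-D^2\tau(J,L)$. Therefore $V$ is determined by
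\[
x_a=g(J,e_a),\qquad w_a=g(D_LJ,e_a),\qquad z=g(J,L),
\]
and $|V|$ is uniformly comparable to $|x|+|w|+|z|$. From $D_LJ=D_JL$ and $D_LD_JL=D_J(\ka L)+R(L,J)L$ we obtain
\begin{equation}\label{eq:jac}
\dot x=w+cz,\qquad \dot w=\ka w-\alpha x+bz,\qquad \dot z=\ka z,
\end{equation}
where the vectors $b$ and $c$ are uniformly bounded.

\subsection{Limit horizons}\label{sec:limdef}

Let $t_j\to\infty$, and let $(g_j,\BB_j,\HH_j)$ be the images of $(g,\BB,\HH)$ under $\tau\mapsto\tau-t_j$. We apply the Arzel\`a--Ascoli theorem to the metrics and to the functions in \eqref{eq:graph}. Along a subsequence,
\begin{itemize}
\item $g_j\to g_\infty$ in $C^3_{loc}(\R\times X)$, where $g_\infty\in C^{3,1}$ obeys the bounds in (H1);
\item $\one_{\BB_j}\to\one_{\BB_\infty}$ in $L^1_{loc}$, where $\BB_\infty$ is closed, and $\HH_j\to\HH_\infty=\pa\BB_\infty$ locally uniformly as graphs.
\end{itemize}
We call $(g_\infty,\HH_\infty)$ a limit horizon. Compact $g_\infty$-timelike curves are $g_j$-timelike for large $j$, and generators of $\HH_j$ subconverge to null geodesics in $\HH_\infty$. Hence (H2) holds in the limit. The null energy condition and the equation $\Ric=\lambda g$ also pass to the limit. The family of limit horizons is invariant under translations in $\tau$. By a diagonal argument it is sequentially compact for the convergence above.

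\section{Strategy of the proof}\label{sec:strategy}

The proofs in \cite{CK,H1} compare $\HH$ with a known stationary horizon. None is given here, and the family of limit horizons takes its place.

\begin{itemize}
\item[\bf Step 1.] \emph{Limit horizons are totally geodesic.} The area of $S_t$ is monotone and bounded, so it is constant on every limit, as in LaSalle's invariance principle. The area theorem for rough horizons and its rigidity case are due to Chru\'sciel, Delay, Galloway and Howard \cite{CDGH}; see also \cite{Mi,La}. We use them in the form $\Box_g\one_\BB\le0$, which passes easily to limits, and we give proofs that cover $C^{3,1}$ limit metrics.

\item[\bf Step 2.] \emph{Absence of creases.} On a limit horizon the generators keep their mutual distances, while the redshift amplifies every transversal deviation. Two generators of $\HH$ which meet at a late time would therefore separate too quickly. We express this through a three-interval argument in the style of Simon \cite{Si}.

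\item[\bf Step 3.] \emph{Higher regularity.} As in \cite{CK}, a Riccati equation is solved from the future, with the redshift as damping. Each derivative costs one factor of the rate at which generators separate. This is the mechanism of normal hyperbolicity \cite{HPS}, applied to horizons in \cite{H1}. By Step 1 that rate is zero, so we can differentiate any number of times.

\item[\bf Step 4.] \emph{The redshift in vacuum.} On a limit horizon the transversal second fundamental form obeys a linear transport equation \cite{ABL}. We show that its boundedness forces either \eqref{eq:nhg} or exponential behavior of the affine parameter. Completeness selects growth rather than decay. Different generators are compared through the identity behind the ribbon argument of Moncrief and Isenberg \cite{MI}; see also \cite{GM}.
\end{itemize}

\section{Limit horizons are totally geodesic}\label{sec:limits}

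In this section $\HH$ has bounded geometry and complete generators, and $g$ satisfies the null energy condition.

\begin{proposition}[Area theorem]\label{prop:area}
The distribution $\mu=-\Box_g\one_\BB$ is a non-negative measure.
\end{proposition}

\begin{proof}
See Appendix \ref{app:area}.
\end{proof}

\begin{lemma}\label{lem:div}
On every limit horizon, for all $\varphi\in C^1_c(\R\times X)$,
\begin{equation}\label{eq:div}
\int_{\HH_\infty}L\varphi\,d\nu=0 .
\end{equation}
Here $L$ is defined almost everywhere, and $d\nu=d\tau\,dA$, with $dA$ the area element of the sections, is locally comparable to $dx'$.
\end{lemma}

\begin{proof}
The measure $\mu$ is supported in $\HH$. Let $\eta\in C_c^\infty(X)$ equal $1$ near $K$. Let $\psi=\psi(\tau)\ge0$ equal $1$ on $[2,t]$ and vanish outside $[1,t+1]$, with derivatives bounded independently of $t$. The vector field $\psi\,\grad\eta$ has compact support disjoint from $\HH$, so its divergence integrates to zero over $\BB$. Hence
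\[
\int\psi\,d\mu=-\int_\BB\Box_g(\eta\psi)=-\int_\BB\mathrm{div}(\eta\,\grad\psi)\le C,
\]
since the last integrand is supported in two slabs of unit length. Thus $\mu(\{\tau\ge2\})<\infty$, and the translates of $\mu$ tend to zero locally. It follows that $\int_{\BB_\infty}\Box_{g_\infty}\varphi=0$ for $\varphi\in C_c^\infty$. The divergence theorem on the Lipschitz domain $\BB_\infty$ and Lemma \ref{lem:C1} turn this into \eqref{eq:div}, which extends to $C^1_c$ by density.
\end{proof}

\begin{proposition}\label{prop:tg}
Through each point of a limit horizon passes exactly one generator, and it stays in the horizon for all $\tau\in\R$. The functions $f$ in \eqref{eq:graph} are uniformly bounded in $C^{4,1}$, and $\chi=\alpha=0$.
\end{proposition}

\begin{proof}
We drop the subscript $\infty$.

\textbf{Step 1. There are no endpoints.} Let $p\in\HH$, and take causal relations inside a convex normal neighborhood of $p$. A causal geodesic from another point of $\HH$ to $p$ lies in $\BB$ and avoids its interior, so it lies in $\HH$. Suppose there is no such geodesic, so that $J^-(p)\cap\HH=\{p\}$.

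Fix $s<s'<\tau(p)$ close to $\tau(p)$. For $p'\in I^+(p)$ close to $p$, the compact set $J^-(p')\cap\{s\le\tau\le s'\}$ is disjoint from $\HH$. Let $\varphi_0$ be the fourth power of the Lorentzian distance to $p'$ on $I^-(p')$, and zero elsewhere. This function is $C^1$. By the Gauss lemma, $L\varphi_0<0$ in $I^-(p')$ for every future null $L$. Let $\psi(\tau)$ vanish for $\tau\le s$ and equal $1$ for $\tau\ge s'$. Then $\varphi=\psi\varphi_0$ has compact support and satisfies $L\varphi\le0$ on $\HH$, strictly near $p$. This contradicts \eqref{eq:div}.

So a null segment in $\HH$ ends at $p$. It joins every generator issuing from $p$ without a corner, and that generator is therefore unique. Since $\HH$ is closed, generators extend within $\HH$ to all $\tau\in\R$.

\textbf{Step 2. The horizon is $C^{1,1}$.} Let $p=\ga(t)$ and fix a small $s>0$. The set $I^-(\ga(t+s))$ is disjoint from $\BB$, while $I^+(\ga(t-s))\subset\BB$. The two light cones therefore touch the graph of $f$ at $p$ from opposite sides. Near $p$ they obey $C^2$ bounds which are locally uniform in $p$. So $f$ is both semiconvex and semiconcave, that is, $f\in C^{1,1}$. Now $L$ is Lipschitz, and its divergence with respect to $\nu$ is $\trch$. By \eqref{eq:div}, $\trch=0$ almost everywhere.

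\textbf{Step 3. Conclusion.} By Fubini's theorem there is a section $S_t$ on which $\trch=0$ almost everywhere. Write $S_t$ locally as the graph of $h\in C^{1,1}$ in $\Sigma_t$. The condition prescribes the mean curvature of $S_t$, and reads
\[
a^{ij}(y,h,\pa h)\,\pa_i\pa_jh=a^0(y,h,\pa h),
\]
with $a^{ij}$ positive definite and $a^{ij},a^0\in C^{2,1}$. Regularity theory for strong solutions \cite[Theorem 9.19]{GT} and Schauder estimates give $h\in C^4$.

The geodesic flow is $C^2$. So the map $\R\times S_t\to\HH$ which follows the generators is $C^2$, and so is its tangent $L$. This map is also the flow of a Lipschitz vector field on $\HH$, hence locally bi-Lipschitz, hence an embedding. Lemma \ref{lem:C1} shows that $\HH$ is $C^3$.

The trace of \eqref{eq:ric} now reads $|\chi|^2+\Ric(L,L)=0$. Thus $\chi=0$, and then $\alpha=0$. Finally, $\chi=0$ means that the Hessian of $x^0-f$ vanishes on $T\HH$. This expresses $\pa^2f$ as a polynomial in $\pa f$ and the Christoffel symbols, and gives the uniform $C^{4,1}$ bound.
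\end{proof}

Since $\chi=0$, the generators of a limit horizon identify its sections isometrically with one Riemannian manifold $(S,\sigma)$. Each box \eqref{eq:graph} contains a single sheet of the horizon, with uniform bounds. Hence the components of $S$ have uniformly bounded diameter. For the same reason, $d(t)$ is uniformly comparable to $\min\{1,\dist_\sigma\}$, where $\dist_\sigma=\infty$ for generators in different components. This last quantity does not depend on $t$. So there is a uniform $\Lambda_0\ge1$ such that
\begin{equation}\label{eq:bilip}
d(t)\le\Lambda_0\,d(s)\quad\text{for all }s,t\in\R\text{ and any two generators of a limit horizon.}
\end{equation}

\begin{corollary}\label{cor:conv}
Let $\HH_j\to\HH_\infty$ be as in Section \ref{sec:limdef}.
\begin{enumerate}
\item Generators of $\HH_j$ issuing from points $p_j\to p$ converge, with their tangents, to the generator of $\HH_\infty$ through $p$.
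\item Along the generators of $\HH$, $\alpha\to0$ uniformly as $\tau\to\infty$.
\item For some $t_1$, the map $\tau:\HH\cap\{\tau>t_1\}\to(t_1,\infty)$ is a trivial topological fibration. Its fiber is homeomorphic to the sections of every limit horizon. The finitely many components of $\HH\cap\{\tau>t_1\}$ converge, after translation, to the components of $\HH_\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1 follows from the uniqueness of the limit generator. Part 2 follows from part 1 and $\alpha=0$ by compactness.

By part 1 and Lemma \ref{lem:C1}, $df_j\to df_\infty$ in $L^\infty_{loc}$. Take a smooth vector field tangent to the $\Sigma_t$ and transversal to $\HH_\infty\cap\{|\tau|\le1\}$. For large $j$, the function $x^0-f_j$ is strictly monotone along its short integral curves through $\HH_\infty$, and each of these meets $\HH_j$ exactly once. This gives a homeomorphism from $\HH_\infty\cap\{|\tau|\le1\}$ to $\HH_j\cap\{|\tau|\le1\}$ which preserves $\tau$ and is close to the identity. Every sequence $t_j\to\infty$ has a subsequence to which this applies. So $\tau$ is a locally trivial fibration at large times, and part 3 follows.
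\end{proof}

\section{Proof of Theorem \ref{thm:matter}}\label{sec:reg}

We assume \eqref{eq:red} and the null energy condition. The generators are complete, so Section \ref{sec:limits} applies. By Corollary \ref{cor:conv}, the generators of limit horizons satisfy \eqref{eq:red} as well.

\subsection{Absence of creases}

\begin{proposition}\label{prop:lip}
There are $\tau_0$ and $C$ such that any two generators $\ga,\ga'$ of $\HH$ defined on $[s,\infty)$, $s\ge\tau_0$, satisfy
\begin{align}
d(t)&\le Ce^{\ka_0(t-s)/4}\,d(s)\qquad\text{for }t\ge s,\label{eq:slow}\\
d(s)&\le C\,\dist(\ga(s),\ga'(s)).\label{eq:lip}
\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1. The linearized flow on a limit horizon.} Let $V$ solve \eqref{eq:jac} with $\alpha=0$, and put $W=(w,z)$. For $s\le t$,
\[
z(s)=e^{-\int_s^t\ka}z(t),\qquad w(s)=e^{-\int_s^t\ka}\Big(w(t)-z(t)\int_s^tb\Big).
\]
By \eqref{eq:red}, $|W(s)|\le Ce^{-\ka_0(t-s)/2}|W(t)|$. Integrating the equation for $x$ then gives $|x(t)-x(s)|\le C|W(t)|$. Hence, for a uniform $A\ge1$,
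\begin{equation}\label{eq:lin}
|V(t)|\le A\big(|V(s)|+|W(t)|\big),\qquad |W(s)|\le Ae^{-\ka_0(t-s)/2}|V(t)| .
\end{equation}
Set $\Lambda=2\max\{A,\Lambda_0\}$ and choose $T$ with $e^{\ka_0T/4}\ge4A^2\Lambda$. If $|V(T)|\ge\Lambda|V(0)|$, then \eqref{eq:lin} gives
\[
|V(T)|\le2A|W(T)|\le2A^2e^{-\ka_0T/2}|V(2T)| .
\]
We have shown that
\begin{equation}\label{eq:three}
|V(T)|\ge\Lambda|V(0)|\quad\Longrightarrow\quad|V(2T)|\ge2\Lambda|V(T)| .
\end{equation}

\textbf{Step 2. Rescaling.} Consider a sequence of pairs of distinct generators defined on $[t_j,\infty)$, with $t_j\to\infty$. Translate $t_j$ to $0$ and pass to a limit horizon. Let $\xi_j(t),\xi_j'(t)\in TX$ be the tangents and $d_j(t)$ their distance. Suppose the two generators have the same limit. Since $g_j\to g_\infty$ in $C^2$, the geodesic flows and the hypersurfaces $\NN_t$ converge in $C^1$ near the limit generator. Along a subsequence we therefore have
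\begin{equation}\label{eq:blow}
\frac{\xi_j'(t)-\xi_j(t)}{d_j(0)}\to V(t)\qquad\text{for all }t\ge0,
\end{equation}
where $V$ is a solution as in Step 1 and $|V(0)|=1$.

\textbf{Step 3. Proof of \eqref{eq:slow}.} We claim that, for all large $s$ and all distinct generators defined on $[s,\infty)$,
\begin{equation}\label{eq:three2}
d(s+T)\ge\Lambda d(s)\quad\Longrightarrow\quad d(s+2T)\ge\Lambda d(s+T).
\end{equation}
Otherwise take counterexamples at times $t_j\to\infty$ and pass to the limit. If the limit generators are distinct, they violate \eqref{eq:bilip}. If they coincide, \eqref{eq:blow} gives $|V(T)|\ge\Lambda$ and $|V(2T)|\le\Lambda|V(T)|$, which violates \eqref{eq:three}.

If the hypothesis of \eqref{eq:three2} ever held, iteration would make $d$ unbounded. So $d(s+T)<\Lambda d(s)\le e^{\ka_0T/4}d(s)$ for all large $s$. Gronwall's inequality on intervals of length $T$ completes the proof of \eqref{eq:slow}.

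\textbf{Step 4. Proof of \eqref{eq:lip}.} If \eqref{eq:lip} fails for every $\tau_0$ and $C$, there are pairs as in Step 2 whose base points at time $0$ are at distance $o(d_j(0))$. The limit generators meet, so they coincide. The solution in \eqref{eq:blow} has $x(0)=0$ and $z(0)=0$, and hence $W(0)\ne0$. But $|V(t)|\le Ce^{\ka_0t/4}$ by \eqref{eq:slow}. Letting $t\to\infty$ in \eqref{eq:lin} gives $W(0)=0$, a contradiction.
\end{proof}

By \eqref{eq:lip}, only one generator issues from each point of $\HH\cap\{\tau>\tau_0\}$. By Lemma \ref{lem:C1}, this set is a $C^1$ null hypersurface without endpoints. Its sections $S_t$ have a Lipschitz null normal, so they are $C^{1,1}$.

\subsection{The Riccati equation}

Let $M=e^{C_1}/\ka_0$, and use the operator norm on matrices. By Corollary \ref{cor:conv} we may increase $\tau_0$ so that
\begin{equation}\label{eq:smallalpha}
|\alpha|\le\frac1{8M^2}\quad\text{along all generators, for }\tau\ge\tau_0 .
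\end{equation}
The time $\tau_0$ is now fixed. Along a generator, and for $\tau_0<t_*\le\infty$, consider the equation
\[
P(t)=\int_t^{t_*}e^{-\int_t^s\ka}\big(\alpha+P^2\big)(s)\,ds,\qquad \tau_0<t<t_* .
\]
By \eqref{eq:red} and \eqref{eq:smallalpha}, the right side is a contraction on the set of continuous symmetric matrix functions with $\sup|P|\le1/(4M)$. Its fixed point $P^{t_*}$ solves \eqref{eq:ric} and satisfies
\begin{equation}\label{eq:Pbound}
|P^{t_*}(t)|\le2M\sup_{s\ge t}|\alpha(s)|\le\ka_0/4 .
\end{equation}
For finite $t_*$ it is the solution of \eqref{eq:ric} vanishing at $t_*$. We write $P=P^\infty$.

If $|P_1|,|P_2|\le\ka_0/4$, the propagator $U(t,s)$ of the equation $\dot Q=\ka Q-P_1Q-QP_2$, from time $s$ to time $t$, obeys
\begin{equation}\label{eq:prop}
|U(t,s)|\le e^{C_1}e^{-\ka_0(s-t)/2}\qquad\text{for }t\le s .
\end{equation}
Applying this to $Q=P-P^{t_*}$ gives $|P-P^{t_*}|(t)\le Ce^{-\ka_0(t_*-t)/2}$. In particular, $P$ depends continuously on the generator and the frame.

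\begin{proposition}\label{prop:C2}
For $t>\tau_0$ the section $S_t$ is $C^2$, and $\chi=P$ on it.
\end{proposition}

\begin{proof}
Let $p\in S_t$ be a point where $L|_{S_t}$ is differentiable. Its derivative in a direction tangent to $S_t$ is an initial value for \eqref{eq:jac}, with $z=0$, $w(t)=\chi x(t)$ and $x(t)$ arbitrary. By \eqref{eq:slow}, the solution is $O(e^{\ka_0s/4})$ as $s\to\infty$. By \eqref{eq:jac} and \eqref{eq:ric}, the vector $q=w-Px$ solves $\dot q=(\ka-P)q$. Hence
\[
|q(t)|\le Ce^{-3\ka_0(s-t)/4}|q(s)|\to0\qquad\text{as }s\to\infty .
\]
Thus $\chi=P$ almost everywhere on $S_t$.

Write $S_t$ locally as the graph of $h(y)$, and obtain the frame by orthonormalizing the coordinate vectors. Solving the formula for $\chi$ for the second derivatives of $h$, we get
\begin{equation}\label{eq:hess}
\pa_i\pa_jh=G_{ij}(y,h,\pa h,P)
\end{equation}
almost everywhere, with $G_{ij}$ smooth. The right side is continuous and $h\in C^{1,1}$, so $h\in C^2$.
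\end{proof}

\subsection{Higher order regularity}

\begin{proposition}\label{prop:Ck}
If $g$ is tempered to order $k\ge2$, then $\HH\cap\{\tau>\tau_0\}$ is $C^k$.
\end{proposition}

\begin{proof}
We may take $k$ finite. Fix $t_0>\tau_0$, and label the generators by local graph coordinates $y$ on $S_{t_0}$. Choose the frame at $t_0$ as above, and put $\FF(t,y)=(\ga,L,e_1,\dots,e_{n-1})$. Derivatives of $\FF$ are computed in a fixed finite atlas near $K$.

Call a function of $(t,y)$, $t\ge t_0$, tempered if it is $O(e^{\ep t})$ for every $\ep>0$, locally uniformly in $y$. Sums, products and time integrals of tempered functions are tempered. We prove the following for $0\le l\le k-2$.
\begin{itemize}
\item[$(I_l)$] $S_{t_0}$ is $C^{l+2}$. The functions $\FF$ and $P$ are $C^l$ in $y$, and their $y$-derivatives of order at most $l$ are tempered.
\end{itemize}
Proposition \ref{prop:C2} gives $(I_0)$. Assume $(I_{l-1})$. Then $\FF(t_0,\cdot)$ is $C^l$, and hence so is $\FF(t,\cdot)$.

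\textbf{Step 1. Derivatives of $\FF$.} For the variation $J=\pa_{y^i}\ga$ put $\Omega_{ab}=g(D_Je_a,e_b)$. Since $J$ is tangent to $S_t$ and $\chi=P$, we have
\[
z=0,\qquad w=Px,\qquad \dot x=Px,\qquad \dot\Omega_{ab}=g(R(L,J)e_a,e_b)+c_aw_b-c_bw_a .
\]
Because $\alpha\to0$, \eqref{eq:Pbound} shows that $P\to0$ uniformly. Hence the forward propagator of $\dot x=Px$ is bounded by $C_\ep e^{\ep(t-s)}$ for every $\ep>0$. Differentiate the equations up to $l-1$ times in $y$. By Duhamel's formula and $(I_{l-1})$, these derivatives of $x$ are tempered, and then so are those of $w$ and $\Omega$.

The remaining components of $D_Je_a$ are fixed by $g(D_Je_a,L)=-w_a$ and $d\tau(D_Je_a)=-D^2\tau(J,e_a)$. So $\pa_{y^i}\FF$ is linear in $(x,w,\Omega)$, with coefficients that are smooth functions of $\FF$, $g$ and $\pa g$. It follows that $\pa_y^l\FF$ is tempered. As $l+2\le k$, the derivatives of $\ka$ and $\alpha$ of order at most $l$ are tempered too.

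\textbf{Step 2. Derivatives of $P$.} For finite $t_*$, the function $P^{t_*}$ is $C^l$ in $y$. For a multi-index $I$ with $1\le|I|\le l$, the matrix $Q=\pa_y^IP^{t_*}$ solves
\[
\dot Q=\ka Q-P^{t_*}Q-QP^{t_*}+H_I,\qquad Q(t_*)=0 .
\]
Here $H_I$ is a polynomial in derivatives of $\ka$ and $\alpha$ of order at most $|I|$, and in derivatives of $P^{t_*}$ of lower order. Thus $Q(t)=-\int_t^{t_*}U(t,s)H_I(s)\,ds$. By \eqref{eq:prop} and induction on $|I|$, the matrices $Q$ are tempered uniformly in $t_*$. By dominated convergence they converge locally uniformly as $t_*\to\infty$. So $P$ is $C^l$ with tempered derivatives. Now \eqref{eq:hess} gives $h\in C^{l+2}$, and $(I_l)$ follows.

We conclude that $S_{t_0}$ is $C^k$. Near $S_{t_0}$, the map $(t,y)\mapsto\ga(t,y)$ is then a $C^{k-1}$ parametrization of $\HH$ in which $L$ is $C^{k-1}$. Lemma \ref{lem:C1} shows that $\HH$ is $C^k$ there.
\end{proof}

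By (H1), $g$ is tempered to order $4$. This completes the proof of Theorem \ref{thm:matter}.

\section{Proof of Theorem \ref{thm:vac}}\label{sec:red}

Now $\Ric(g)=\lambda g$ and the generators are complete, so Section \ref{sec:limits} applies. We do not assume \eqref{eq:red}.

\subsection{The Einstein equations on a limit horizon}

Use the generators to write a component of a limit horizon as $\R\times S$, with $L=\pa_t$. The metric $\sigma$ of the sections is independent of $t$; let $\nabla$ be its connection. Since $\chi=0$,
\[
D_LL=\ka L,\qquad D_L\pa_a=D_aL=\varpi_aL,\qquad D_a\pa_b=\nabla_a\pa_b+\chib_{ab}L .
\]
The quantities $\ka$, $\varpi$ and $\chib$ are components of $-D^2\tau$. They are $C^{2,1}$, and their norms with respect to $\sigma$ are uniformly bounded. For a $1$-form $\omega$ on $S$ put
\[
\EE(\omega)=\Sym\nabla\omega+\omega\otimes\omega+\tfrac12\big(\lambda\sigma-\Ric(\sigma)\big).
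\]
The equation $\EE(\omega)=0$ is \eqref{eq:nhg} for $Z=-2\omega$. We recall two identities for non-expanding horizons; see \cite{ABL}.

\begin{lemma}\label{lem:neh}
We have $\pa_t\varpi=\nabla\ka$ and $\pa_t\chib+\ka\chib=\EE(\varpi)$.
\end{lemma}

\begin{proof}
The formulas for $D$ give
\[
R(L,\pa_a)L=(\pa_t\varpi_a-\pa_a\ka)L,\qquad
R(L,\pa_a)\pa_b=\big(\pa_t\chib_{ab}+\ka\chib_{ab}-\nabla_a\varpi_b-\varpi_a\varpi_b\big)L .
\]
Modulo $L$, they also give $R(\pa_c,\pa_a)L=0$ and $R(\pa_c,\pa_a)\pa_b=R^\sigma(\pa_c,\pa_a)\pa_b$. Let $\Lb$ be the null normal of the sections with $g(L,\Lb)=-1$. Then
\[
\Ric(Y,Y')=\sum_cg(R(e_c,Y)Y',e_c)-g(R(L,Y)Y',\Lb)-g(R(L,Y')Y,\Lb).
\]
The two identities are $\Ric(\pa_a,L)=0$ and $\Ric(\pa_a,\pa_b)=\lambda\sigma_{ab}$.
\end{proof}

Let $E(t,y)=\exp\int_0^t\ka(s,y)\,ds$ and $\varpi_0=\varpi|_{t=0}$. The first identity gives $\varpi=\varpi_0+\nabla\log E$. In particular, extremality does not depend on the choice of section. Since $\varpi$ and the diameter of $S$ are uniformly bounded,
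\begin{equation}\label{eq:harnack}
|\nabla\log E|\le C,\qquad E(t,y)\le CE(t,y')\quad\text{for all }t\in\R\text{ and }y,y'\in S .
\end{equation}
Define the linear operator
\[
\DD\phi=\nabla^2\phi+2\,\Sym(\varpi_0\otimes\nabla\phi)+\phi\,\EE(\varpi_0).
\]
For $\phi>0$ one has $\DD\phi=\phi\,\EE(\varpi_0+\nabla\log\phi)$. So the component is extremal exactly when the kernel of $\DD$ contains a positive function. The second identity of Lemma \ref{lem:neh} becomes $\pa_t(E\chib)=\DD E$, that is,
\begin{equation}\label{eq:key}
\DD\Big(\int_0^tE\,ds\Big)=E(t)\chib(t)-\chib(0).
\end{equation}

\subsection{The redshift property}

In this subsection we assume that no limit horizon has an extremal component.

\begin{lemma}\label{lem:int}
There is $C_*$ such that, along every generator of every limit horizon,
\[
\int_s^tE\le C_*\big(E(s)+E(t)\big)\qquad\text{for all }s<t .
\]
\end{lemma}

\begin{proof}
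The inequality is unchanged when $E$ is multiplied by a constant, so by translation we may take $s=0$. Suppose it fails. Then there are components $\R\times S^j$ of limit horizons, points $y_j\in S^j$ and times $s_j>0$ with
\[
I_j:=\int_0^{s_j}E_j(t,y_j)\,dt\ge j\big(1+E_j(s_j,y_j)\big).
\]
Put $\phi_j=I_j^{-1}\int_0^{s_j}E_j\,dt$, so that $\phi_j(y_j)=1$. By \eqref{eq:harnack}, \eqref{eq:key} and the bound on $\chib$,
\[
C^{-1}\le\phi_j\le C,\qquad|\nabla\phi_j|\le C,\qquad|\DD_j\phi_j|\le C/j .
\]
In particular $\nabla^2\phi_j$ is bounded.

By compactness and Proposition \ref{prop:tg}, a subsequence of the $S^j$ converges in $C^4$ to a section $S$ of a component of a limit horizon. Identify $S^j$ with $S$ by writing it as a graph over $S$. Then the metrics converge in $C^2$ and the forms $\varpi_0$ in $C^1$, so the coefficients of $\DD_j$ converge uniformly. A further subsequence of $\phi_j$ converges in $C^1$, and therefore in $C^2$, because $\DD_j\phi_j\to0$. The limit is a positive solution of $\DD\phi=0$. This contradicts our assumption.
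\end{proof}

\begin{proposition}\label{prop:red}
$\HH$ has the redshift property.
\end{proposition}

\begin{proof}
\textbf{Step 1. A convexity inequality.} Along a generator of a limit horizon, let $I(T)=\int_{t-T}^{t+T}E$. Lemma \ref{lem:int} says that $I\le C_*I'$. Since $\ka$ is bounded, $I(1)\ge cE(t)$ with a uniform $c>0$. For $T\ge1$ we obtain
\[
C_*\big(E(t-T)+E(t+T)\big)\ge I(T)\ge c\,e^{(T-1)/C_*}E(t).
\]
So there is a uniform $T$ for which $E(t-T)+E(t+T)\ge5E(t)$.

\textbf{Step 2. One generator.} Fix a generator $\ga$ of $\HH$. By Step 1 and compactness, there is $t_2$ such that $E(t-T)+E(t+T)\ge4E(t)$ along $\ga$ for $t\ge t_2$. Put $E_i=E(t_2+iT)$. If $E_i<E_{i-1}/2$ for all $i\ge1$, then $\int^\infty E<\infty$, contrary to completeness. Hence $E_i\ge E_{i-1}/2$ for some $i$, and then
\[
E_{i+1}\ge4E_i-E_{i-1}\ge2E_i .
\]
By induction the sequence at least doubles at every later step. Thus $\ga$ satisfies \eqref{eq:red} with $\ka_0=T^{-1}\log2$ and a constant $C_1$ depending on $\ga$.

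\textbf{Step 3. All generators.} Choose one generator in each of the finitely many components of $\HH\cap\{\tau>t_1\}$. By Corollary \ref{cor:conv}, every component of every limit horizon contains a limit of translates of one of them. By Step 2 and \eqref{eq:harnack}, all generators of all limit horizons satisfy \eqref{eq:red} with uniform constants.

Choose $T'$ such that $\int_t^{t+T'}\ka\ge2$ on all of these. By compactness, $\int_t^{t+T'}\ka\ge1$ for all large $t$ and every generator of $\HH$ defined on $[t,\infty)$. Since $\ka$ is bounded, \eqref{eq:red} follows with $\ka_0=1/T'$.
\end{proof}

Theorem \ref{thm:matter} now gives alternative 1 of Theorem \ref{thm:vac}.

\subsection{Extremal components in dimension \texorpdfstring{$3+1$}{3+1}}

Let $n=3$, $\lambda=0$, and let $X$ be orientable. A section $S$ of an extremal component is two-sided in $X$, hence orientable. We have $\sigma\in C^{3,1}$, and $\DD\phi=0$ gives $Z\in C^{2,1}$. The contracted Bianchi identity applied to \eqref{eq:nhg} yields
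\[
\Delta Z_b+\Ric(\sigma)_{bc}Z^c=\nabla^a\big(Z_aZ_b-\tfrac12|Z|^2\sigma_{ab}\big).
\]
In harmonic coordinates, Schauder estimates applied alternately to this equation and to \eqref{eq:nhg} show that $\sigma$ and $Z$ are smooth.

By the trace of \eqref{eq:nhg} and the Gauss--Bonnet theorem, the Euler characteristic of $S$ equals $\frac1{8\pi}\int_S|Z|^2$. So either $Z=0$ and $S$ is a flat torus, or $S$ is a sphere. Dunajski and Lucietti \cite[Theorem 1.2]{DL} proved that the only smooth solutions of \eqref{eq:nhg} on the $2$-sphere with $\lambda=0$ are the extremal Kerr horizons. The last sentence of Theorem \ref{thm:vac} follows from part 3 of Corollary \ref{cor:conv}. This completes the proof.

\section{Perturbations of Kerr}\label{sec:kerr}

\subsection{Proof of Theorem \ref{thm:kerr}}

\textbf{Step 1. Location of the horizon.} Let $\ep=\|g-g_{a,m}\|_{C^2}$. Then
\[
g^{-1}(dr,dr)=\frac{(r-r_+)(r-r_-)}{r^2+a^2\cos^2\theta}+O(\ep).
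\]
Where $r<r_+-C\ep$, the function $r$ decreases along future causal curves, so these points lie in $\BB$. From a point with $r>r_++C\ep$ there is a future timelike curve along which $r$ increases at a rate bounded below, so the point is not in $\BB$. Hence $\HH\subset\{|r-r_+|\le C\ep\}$. In particular $\HH$ is disjoint from $\{r\ge r_++\delta\}$, and (H2) follows from \cite[Theorem 8.1.6]{W}.

\textbf{Step 2. Regularity of class $C^2$.} Take any metrics $g_j$ with $\ep_j\to0$, any times $t_j>0$, and generators defined on $[t_j,\infty)$. After translating $t_j$ to $0$, the metrics converge to $g_{a,m}$ in $C^2(\{\tau\ge0\})$. By Step 1 the generators subconverge to null geodesics contained in $\{r=r_+\}$, which are generators of the Kerr horizon. On that horizon
\[
\chi=\alpha=0,\qquad \ka=\ka_+:=\frac{r_+-m}{r_+^2+a^2}>0,
\]
and \eqref{eq:bilip} holds. Thus, if $\ep_0$ is small, the tangents of all generators of $\HH$ are uniformly close to those of Kerr. They satisfy \eqref{eq:red} with $\ka_0=\ka_+/2$ and $C_1=0$, and \eqref{eq:smallalpha} holds for all $\tau>0$.

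The proof of Proposition \ref{prop:lip} used $t_j\to\infty$ only to obtain $C^2$ convergence on $\{\tau\ge0\}$ to a horizon with unique generators satisfying $\alpha=0$, \eqref{eq:red} and \eqref{eq:bilip}. We may therefore run the same proof with $\ep_j\to0$ in place of $t_j\to\infty$. For small $\ep_0$ it gives \eqref{eq:slow} and \eqref{eq:lip} for all $s>0$. Proposition \ref{prop:C2} and the case $k=2$ of Proposition \ref{prop:Ck} use only these estimates, \eqref{eq:red} and \eqref{eq:smallalpha}. So all of $\HH$ is $C^2$, and $|\chi|\le\ka_0/4$.

\textbf{Step 3. Higher regularity.} The only further input of Proposition \ref{prop:Ck} is that $\alpha\to0$ uniformly along the generators. In case (a) this is Corollary \ref{cor:conv}. In case (b), Step 1 applied on $\{\tau>t\}$ shows that $r\to r_+$ on $\HH$. Late generators then subconverge to Kerr generators, and again $\alpha\to0$. \qed

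\subsection{Proof of Proposition \ref{prop:sharp}}

Let $y$ denote a point of the round sphere, with connection $\mathring\nabla$. Given a vector field $Y$ on the sphere and a function $F(v,y)\ge0$, both small in $C^2$, define $g$ by
\[
g^{-1}(du,du)=2(\pa_vu+Yu)\,\pa_ru+\Big(1-\frac{2m}r-F\Big)(\pa_ru)^2+\frac{|\mathring\nabla u|^2}{r^2}.
\]
By Step 2 above, the normal of $\HH$ is close to that of the Schwarzschild horizon, and its derivatives along $\HH$ are bounded. For $v>4m$ the horizon is therefore a graph $r=2m+h(v,y)$, with $h$ uniformly bounded in $C^2$. Since it is null,
\begin{equation}\label{eq:HJ}
2(\pa_v+Y)h=\frac h{2m+h}+\frac{|\mathring\nabla h|^2}{(2m+h)^2}-F .
\end{equation}
We have $h\ge0$, because $dr$ is timelike for $r<2m$. A non-negative function on the sphere with bounded Hessian satisfies $|\mathring\nabla h|^2\le Ch$. Hence
\[
ch-\tfrac12F\le(\pa_v+Y)h\le Ch-\tfrac12F,
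\]
with $c,C>0$ independent of $Y$ and $F$. Let $\Phi_s$ be the flow of $Y$. Integrating, and using that $h$ is bounded, we get
\begin{equation}\label{eq:sandwich}
\frac12\int_0^\infty e^{-Cs}F(v+s,\Phi_sy)\,ds\le h(v,y)\le\frac12\int_0^\infty e^{-cs}F(v+s,\Phi_sy)\,ds .
\end{equation}
Fix a chart $\{|y|<3\}$ on the sphere. Fix also a smooth $\varphi\ge0$, supported in $\{\frac12<|y|<2\}$ and equal to $1$ near $|y|=1$.

\medskip\noindent\textbf{Proof of (i).} Let $F=\ep\varphi$ and $Y=\ep Y_0$, where $Y_0$ is smooth and equals $y\cdot\pa_y$ for $|y|\le2$. The metric is stationary, so $h$ does not depend on $v$. By \eqref{eq:sandwich},
\[
c_\ep|y|^{C/\ep}\le h(y)\le C_\ep|y|^{c/\ep}\qquad\text{near }y=0,
\]
with $c_\ep>0$. If $h$ were smooth, its Taylor series at $0$ would have a lowest non-zero homogeneous term $h_j$. Its degree satisfies $j\ge c/\ep>2$ for small $\ep$. The terms of degree $j$ in \eqref{eq:HJ} give $2\ep jh_j=h_j/(2m)$. This is impossible if $\ep$ is chosen so that $1/(4m\ep)$ is not an integer.

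\medskip\noindent\textbf{Proof of (ii).} Let $Y=0$, fix $0\le\psi\in C_c^\infty((0,1))$ not identically zero, and put
\[
F=\ep\sum_{j\ge1}e^{-j^2}\rho_j^k\,\psi(v-j)\,\varphi(y/\rho_j),\qquad\rho_j=e^{-j^3}.
\]
The sum is locally finite, so $F$ is smooth. Its derivatives up to order $k$ are $O_A(\ep e^{-A\tau})$ for every $A$. Fix $v>4m$. The upper bound in \eqref{eq:sandwich} gives $h(v,y)=o(|y|^k)$ as $y\to0$. If $h$ were $C^{k,\beta}$, it would follow that $h(v,y)=O(|y|^{k+\beta})$. But for $|y|=\rho_j$ and $j>v$ the lower bound gives $h\ge c'\ep\,e^{-Cj-j^2}\rho_j^k$ with $c'>0$. This is not $O(\rho_j^{k+\beta})$.

It remains to arrange the energy condition. A conformal change $\tilde g=\Theta^{-2}g$ does not alter $\BB$, and for null $L$,
\[
\Ric(\tilde g)(L,L)=\Ric(g)(L,L)+2\Theta^{-1}D^2\Theta(L,L).
\]
Normalize $L\tau=1$, and fix $A>0$ such that $A^2-A|D^2\tau(L,L)|\ge1$ for all such $L$ and all small $\ep$. For $\Theta=1+B\ep e^{-A\tau}$ we have $D^2\Theta(L,L)\ge B\ep e^{-A\tau}$. On the other hand $|\Ric(g)(L,L)|\le C_A\ep e^{-A\tau}$. Take $B=C_A$, and then $\ep$ so small that $\Theta\le2$. The metric $\tilde g$ has all the stated properties. \qed

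\appendix
\section{Proof of the area theorem}\label{app:area}

We prove Proposition \ref{prop:area}. The use of distant light cones as barriers follows \cite{CDGH}. Put $N=-\grad\tau$, and fix $p_0\in\HH$ and $\ep>0$.

\medskip\noindent\textbf{Step 1. Barriers.} Let $\ga(s)=\exp_p(sL)$, with $L\tau=1$, be an affinely parametrized generator issuing from a point $p\in\HH$ near $p_0$. By completeness it reaches $s=\ell:=(n-1)/\ep$; let $q=\ga(\ell)$. The curve $\ga$ is achronal and continues beyond $q$. Hence no point of $\ga([0,\ell))$ is conjugate to $q$ \cite[Proposition 4.5.12]{HE}.

The null geodesics which end at $q$ and are close to $\ga$ thus form a smooth null hypersurface along $\ga([0,\ell))$. Its expansion $\vartheta$ is finite there, and satisfies $\vartheta'\le-\vartheta^2/(n-1)$ by the null energy condition. This forces $\vartheta(0)\ge-(n-1)/\ell=-\ep$.

Now move $q$ along the integral curve of $N$ through it. By the implicit function theorem, the corresponding null hypersurfaces foliate a neighborhood of $p$. They are the level sets of a smooth function $u_p$, which we normalize by $u_p(p)=0$ and $\grad u_p(p)=-L$. Then
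\[
g(\grad u_p,\grad u_p)=0,\qquad Nu_p(p)=1,\qquad\Box_gu_p(p)=-\vartheta(0)\le\ep .
\]
The set $\{u_p<0\}$ lies in $I^-(q)$, which is disjoint from $\BB$ because $q\in\pa\BB$.

The construction depends smoothly on $(p,L)$, and the generator tangents over a compact part of $\HH$ form a compact set. So, for fixed $\ep$, the functions $u_p$ are defined on balls of a common radius and obey a common $C^3$ bound. We can therefore choose a box $U$ around $p_0$, as in \eqref{eq:graph}, such that for all $p\in\HH\cap U$,
\[
(\Box_g-2\ep N)u_p\le0\quad\text{on }U,\qquad \BB\cap U\subset\{u_p\ge0\}.
\]
Each point of $U\setminus\BB$ lies vertically below some $p\in\HH\cap U$, and $u_p<0$ at that point. Countably many of the open sets $\{u_p<0\}$ thus cover $U\setminus\BB$. Calling the corresponding functions $u_i$, we have $\BB\cap U=\bigcap_{i}\{u_i\ge0\}$.

\medskip\noindent\textbf{Step 2. Products.} Let $\theta_\rho$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-\rho]$ and to $1$ on $[0,\infty)$. Put $\psi_i=\theta_\rho(u_i)$. Since $\grad u_i$ is null,
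\[
(\Box_g-2\ep N)\psi_i=\theta_\rho'(u_i)\,(\Box_g-2\ep N)u_i\le0 .
\]
The gradients of the $\psi_i$ are past directed null or zero, so $g(\grad\psi_i,\grad\psi_j)\le0$. By the Leibniz rule, $(\Box_g-2\ep N)(\psi_1\cdots\psi_l)\le0$ for every $l$.

As $\rho\to0$ and then $l\to\infty$, these products converge pointwise and boundedly to $\one_\BB$. Hence $(\Box_g-2\ep N)\one_\BB\le0$ on $U$ in the sense of distributions. Since $p_0$ was arbitrary, and $\one_\BB$ is locally constant off $\HH$, the inequality holds on all of $\MM$. Letting $\ep\to0$ gives $\Box_g\one_\BB\le0$. \qed

\begin{thebibliography}{99}

\bibitem{ABL} A. Ashtekar, C. Beetle and J. Lewandowski, \emph{Geometry of generic isolated horizons}, Class. Quantum Grav. 19 (2002), 1195--1225.

\bibitem{BK} J. K. Beem and A. Kr\'olak, \emph{Cauchy horizon end points and differentiability}, J. Math. Phys. 39 (1998), 6001--6010.

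\bibitem{CK} X. Chen and S. Klainerman, \emph{Regularity of the future event horizon in perturbations of Kerr}, arXiv:2409.05700.

\bibitem{CDGH} P. T. Chru\'sciel, E. Delay, G. J. Galloway and R. Howard, \emph{Regularity of horizons and the area theorem}, Ann. Henri Poincar\'e 2 (2001), 109--178.

\bibitem{CG} P. T. Chru\'sciel and G. J. Galloway, \emph{Horizons non-differentiable on a dense set}, Comm. Math. Phys. 193 (1998), 449--470.

\bibitem{DHRT} M. Dafermos, G. Holzegel, I. Rodnianski and M. Taylor, \emph{The non-linear stability of the Schwarzschild family of black holes}, arXiv:2104.08222.

\bibitem{DL} M. Dunajski and J. Lucietti, \emph{Intrinsic rigidity of extremal horizons}, arXiv:2306.17512.

\bibitem{GR} M. Gadioux and H. S. Reall, \emph{Creases, corners and caustics: properties of non-smooth structures on black hole horizons}, arXiv:2303.15512.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

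\bibitem{GM} S. Gurriaran and E. Minguzzi, \emph{Surface gravity of compact non-degenerate horizons under the dominant energy condition}, arXiv:2108.04056.

\bibitem{HE} S. W. Hawking and G. F. R. Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press, 1973.

\bibitem{H1} P. Hintz, \emph{Horizons of some asymptotically stationary spacetimes}, arXiv:2411.12568.

\bibitem{H2} P. Hintz, \emph{Nonlinear stability of subextremal Kerr black holes}, arXiv:2606.28253.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{KS} S. Klainerman and J. Szeftel, \emph{Kerr stability for small angular momentum}, Pure Appl. Math. Q. 19 (2023), 791--1678.

\bibitem{La} E. Larsson, \emph{Smoothness of compact horizons}, arXiv:1406.6194.

\bibitem{Mi} E. Minguzzi, \emph{Area theorem and smoothness of compact Cauchy horizons}, arXiv:1406.5919.

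\bibitem{MI} V. Moncrief and J. Isenberg, \emph{Symmetries of higher dimensional black holes}, Class. Quantum Grav. 25 (2008), 195015.

\bibitem{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem{Sz} J. Szeftel, \emph{Kerr stability in the full subextremal range}, arXiv:2609.40068.

\bibitem{W} R. M. Wald, \emph{General Relativity}, University of Chicago Press, 1984.

\end{thebibliography}

\end{document}
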